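\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\tu}{\tilde u}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\del}{\mathrm{del}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\Jd}{\widetilde J^{del}}
\newcommand{\eps}{\varepsilon}
\newenvironment{pf}[1][Proof]{\par\smallskip\noindent{\bf #1.} }{\hfill$\Box$\par\medskip}

\begin{document}
\title{\bf Optimal dual quantizers in high dimension:\\ sharp constant and optimality of random grids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the high-dimensional asymptotics of the constant $\Jd_{d,r}$ which governs the optimal $L^r$ dual (Delaunay) quantization error in $\R^d$. For every $r\ge1$, $\kappa_d(\Jd_{d,r})^d\sim d/e$, where $\kappa_d$ is the volume of the unit ball. Poisson grids attain this value, so that optimizing a grid saves only a vanishing fraction of its points. The simplex bound, known for $r=2$, is smaller by a factor $e$. As a consequence we obtain the Delone triangulation numbers up to a factor $1+o(1/d)$, and we show that in high dimension random inscribed polytopes need asymptotically no more vertices than best approximating ones. The proof interpolates between an arbitrary grid and a randomly weighted one, whose error is computed exactly.
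\end{abstract}

\section{Introduction}

Dual quantization, due to Pag\`es and Wilbertz~\cite{PW1}, approximates a bounded random vector $X$ by a finitely valued $\widehat X$ such that $\E(\widehat X\,|\,X)=X$. This stationarity property gives second order cubature formulas on every grid. It also respects the convex order, which matters for the discretization of martingale optimal transport~\cite{JP2}. In dimension one, Jourdain and Pag\`es~\cite{JP1} proved that optimal grids are unique for $\log$-concave densities, and they gave a geometrically convergent algorithm in the quadratic case. This paper deals with the opposite regime. We find how many points an optimal grid needs in high dimension, and we show that a random grid does asymptotically as well.

Equip $\R^d$ with the Euclidean norm. For $r\ge1$, the dual quantization error at level $N$ is
\[
d_{r,N}(X)=\inf\big\{\|X-\widehat X\|_r:\ \widehat X\mbox{ takes at most $N$ values and }\E(\widehat X\,|\,X)=X\big\},
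\]
where the probability space may be enlarged. In other words, one chooses a grid $\Gamma$ and splits each point $x$ among the points $p\in\Gamma$, with probabilities $\lambda_p(x)$ such that $\sum_p\lambda_p(x)p=x$. For large $N$ the error depends on a single universal constant.

\begin{Thm}[Pag\`es--Wilbertz~\cite{PW3}]\label{thm:PW}
There is a constant $\Jd_{d,r}\in(0,\infty)$ such that, for every bounded $X$ whose distribution has an absolutely continuous part with density $\varphi$,
\[
\lim_{N\to\infty}N^{1/d}d_{r,N}(X)=\Jd_{d,r}\Big(\int_{\R^d}\varphi^{\frac d{d+r}}\Big)^{\frac1d+\frac1r}.
\]
\end{Thm}

Let $\kappa_d$ be the volume of the unit ball and set
\[
\Theta_{d,r}=\kappa_d\big(\Jd_{d,r}\big)^d .
\]
The number of points needed to reach a prescribed small error is proportional to $\Theta_{d,r}$. For a uniform $X$, it is also the mean number of points of an optimal grid in a ball whose radius is the error.

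The quadratic case is a classical problem of convex geometry. Since $\sum_p\lambda_p|p-x|^2=\sum_p\lambda_p|p|^2-|x|^2$, the squared error is the error of piecewise affine interpolation of $|x|^2$. Hence $(\Jd_{d,2})^2$ is Gruber's {\em Delone triangulation number} $\del_d$. Let $\mathcal K\subset\R^{d+1}$ be a convex body with $C^2$ boundary, positive curvature and affine surface area ${\rm as}(\mathcal K)$. Gruber~\cite{Gr88,Gr93} proved that the best inscribed polytope with $N$ vertices misses a volume equivalent to
\begin{equation}\label{eq:gruber}
\tfrac12\,\del_d\;{\rm as}(\mathcal K)^{\frac{d+2}d}N^{-\frac2d}.
\end{equation}
If the vertices are independent and distributed according to the normalized affine surface measure, the expected missed volume obeys the same formula with $\del_d$ replaced by
\[
\ran_d=\frac d{d+2}\,\frac{\mathbf\Gamma(d+2+2/d)}{(d+1)!}\,\kappa_d^{-2/d},
\]
where $\mathbf\Gamma$ is Euler's function (M\"uller~\cite{Mu} for the ball, Sch\"utt and Werner~\cite{SW} in general).

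The value of $\del_d$ is known only for $d\le2$, see the survey~\cite{Ho}. Mankiewicz and Sch\"utt~\cite{MS} proved that $\frac d{d+2}\kappa_d^{-2/d}\le\del_d\le\ran_d$, which leaves a factor $d$ undetermined in $\Theta_{d,2}$. Chen~\cite{Ch} replaced the lower bound by the simplex bound $\frac{d+1}{d+2}(\vartheta_d/\kappa_d)^{2/d}$, where $\vartheta_d\sim d\,e^{-3/2}$ is the Coxeter--Few--Rogers covering bound~\cite{CFR}. This is the value which a tiling by regular simplices would have, and it is exact for $d\le 2$. Together these results give
\begin{equation}\label{eq:known}
(e^{-2}-o(1))\,d\le\Theta_{d,2}\le(e^{-1}+o(1))\,d,
\end{equation}
and we know of no better bounds. (For polytopes which need not be inscribed, the order of the analogous constant was recently found by Gorodzha, Hoehner and Kur~\cite{GHK}.) The two sides of~\eqref{eq:known} correspond to perfect local order and to complete disorder.

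\medskip
Our main result, Theorem~\ref{thm:main}, is that the right-hand side is the truth, for every $r\ge1$. The new part is the lower bound, which holds for arbitrary grids. We attach to the points independent Gaussian weights with variance $v$, normalized so that they would asymptotically leave the error of a Poisson grid unchanged. In Section~\ref{sec:exact} we compute the expected error of the weighted grid exactly. For large $v$ it is at least the Poisson value, up to a small loss. In Section~\ref{sec:noise} we show that, in high dimension, the error of a good grid cannot increase appreciably with $v$. The derivative in $v$ measures how the centre of an empty ball responds when $x$ moves in the direction of a grid point on its boundary. For a fixed direction, the mean response is prescribed by translation invariance. The main difficulty is to transfer this fact to the direction of the grid point without any assumption on the local structure of the grid. Section~\ref{sec:poisson} contains the upper bound.

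Gaussian interpolation and the study of a tagged point are borrowed from the theory of spin glasses~\cite{GT,Ta}. The function $\phi_m$ of Section~\ref{sec:exact} is a version of the distance to a measure~\cite{CCM}, and the cells which appear there are those of Edelsbrunner's mixed complex~\cite{Ed}.

\section{Sharp asymptotics of the dual quantization constant}\label{sec:main}

\begin{Theorem}[Random grids are asymptotically optimal]\label{thm:main}
For every $r\in[1,\infty)$, $\Theta_{d,r}\sim d/e$ as $d\to\infty$. Equivalently,
\[
\Jd_{d,r}=\sqrt{\frac d{2\pi e}}\,\Big(1+\frac{3\log d+\log\pi-2}{2d}+o\Big(\frac1d\Big)\Big).
\]
This value is attained by the Delaunay triangulation of a Poisson point process.
\end{Theorem}

Stirling's formula gives the equivalence, and also $\kappa_d\,\ran_d^{d/2}\sim d/e$. We deduce the following result from~\eqref{eq:gruber}.

\begin{Corollary}[Best and random inscribed polytopes]
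As $d\to\infty$,
\[
\del_d=\frac d{2\pi e}\Big(1+\frac{3\log d+\log\pi-2}d+o\Big(\frac1d\Big)\Big)\qquad\mbox{and}\qquad\Big(\frac{\ran_d}{\del_d}\Big)^{d/2}\longrightarrow1 .
\]
Thus, for $\mathcal K$ as in~\eqref{eq:gruber}, the ratio between the numbers of vertices which random and best inscribed polytopes need to miss a volume $\eps$ has a limit as $\eps\to0$. This limit does not depend on $\mathcal K$, and it tends to $1$ as $d\to\infty$.
\end{Corollary}

\noindent{\bf Remarks.} $\bullet$ Zador's bounds for the Voronoi constant (see~\cite{GL}) read $(\frac d{d+r})^{d/r}\le\kappa_d(\widetilde J^{vor}_{d,r})^d\le\mathbf\Gamma(1+\frac rd)^{d/r}$. Hence stationarity multiplies the required number of points by a factor between $(e^{\gamma-1}-o(1))d$ and $(1+o(1))d$, where $\gamma$ is Euler's constant.

\smallskip\noindent$\bullet$ The proof gives no rate of convergence, and the phenomenon is specific to high dimension. In the plane, the regular triangular grid needs only about $45\%$ of the points of a Poisson grid.

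\paragraph{A relaxed problem.}
We choose the scale so that the errors are close to $d$. Set $\rho_d=d/(\kappa_dd^d)$. A set $\Gamma\subset\R^d$ is {\em admissible} if it is nonempty, $b\Z^d$-periodic for some $b>0$, and has at most $\rho_db^d$ points per period. We translate $\Gamma$ by a uniform vector of $[0,b)^d$ and give its points independent weights $\omega_p$ with distribution ${\cal N}(v/2,v)$, $v\ge0$, so that $\E e^{-\omega_p}=1$. The weighted configuration $\Xi$ is stationary. Define
\[
u_p(x)=\frac{x-p}d,\qquad s_p^0(x)=\frac{|x-p|^2-d^2}{2d},\qquad s_p(x)=s^0_p(x)+\omega_p .
\]
We call $s_p(x)$ the {\em level} of $p$ at $x$. Note that
\begin{equation}\label{eq:taylor}
s_p(y)=s_p(x)+u_p(x)\cdot(y-x)+\frac{|y-x|^2}{2d},\qquad |u_p(x)|^2=1+\frac{2(s_p(x)-\omega_p)}d .
\end{equation}
We have $\E\,{\rm card}\{p:s_p^0(x)\le h\}\le d(1+2h/d)_+^{d/2}\le de^h$. Hence, for $F_1,F_2\ge0$ with $F_2$ non-increasing and $\omega\sim{\cal N}(v/2,v)$,
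\begin{equation}\label{eq:count}
\E\sum_pF_1(\omega_p)F_2(s_p(x))\le d\;\E\big[F_1(\omega)e^{-\omega}\big]\int_\R F_2(h)e^h\,dh .
\end{equation}

We replace the stationarity constraint by a penalty and add an entropy. For $t\in(0,1)$ and $\beta\in(0,\infty]$, let
\begin{align}
f_\beta(x)&=\min_\lambda\Big\{\sum_p\lambda_ps_p(x)+\frac{td}{2(1-t)}\Big|\sum_p\lambda_pu_p(x)\Big|^2+\frac1\beta\sum_p\lambda_p\log(d\lambda_p)\Big\}\label{eq:min}\\
&=\max_{y\in\R^d}\Big\{Q_\beta(y)-\frac{|y-x|^2}{2td}\Big\},\label{eq:max}
\end{align}
where $\lambda$ runs over the probability vectors on $\Gamma$, $Q_\beta=-\frac1\beta\log\big(\frac1d\sum_pe^{-\beta s_p}\big)$ and $Q_\infty=\min_ps_p$. By~\eqref{eq:taylor}, problem~\eqref{eq:max} is strongly concave and~\eqref{eq:min} is its dual. The optimal pair $(y,\lambda)$ is characterized by
\begin{equation}\label{eq:kkt}
x=(1-t)y+t\sum_p\lambda_pp,
\end{equation}
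together with $\lambda_p\propto e^{-\beta s_p(y)}$ if $\beta<\infty$, or with the condition that $\lambda$ charges only minimizers of $s_p(y)$ if $\beta=\infty$. We set $\Phi_\beta(v)=\E f_\beta(x)$, which does not depend on $x$.

For fixed $d$ and $\Gamma$, the series used below converge locally uniformly with their derivatives. At the optimum, $\sum_p\lambda_p(|s_p(x)|+|\omega_p|)$ and the penalty have finite moments. Indeed, compare in~\eqref{eq:min} with a Dirac mass at a point of $\Gamma$ nearest to $x$, and use the inequality $\sum\lambda_p(c_p+\log\lambda_p)\ge-\log\sum e^{-c_p}$ with $c_p=\beta s_p(x)/2$ (if $\beta<\infty$), then with $c_p=s_p(x)-|\omega_p|$.

The lower bound rests on two propositions, proved in Sections~\ref{sec:exact} and~\ref{sec:noise}.

\begin{Proposition}\label{prop:A}
Let $t\in[\frac12,1)$. There is a function $\varrho$, with $\varrho(v)\to1$ as $v\to\infty$, such that for all $d$, all admissible $\Gamma$ and all $v,\beta>0$,
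\[
\Phi_\infty(v)\ge\log t-1-\log\varrho(v)\qquad\mbox{and}\qquad\Phi_\beta(v)\le\Phi_\infty(v)+2/\beta .
\]
\end{Proposition}

\begin{Proposition}\label{prop:B}
Let $t\in[\frac12,1)$, $\beta\in[4,\infty)$ and $v_1>0$. There is a sequence $\eps_d\to0$ such that, for large $d$, every admissible $\Gamma$ and every $v\in(0,v_1]$ with $\Phi_\beta(v)\le0$,
\[
(a)\quad\Phi_\infty(v)\le\Phi_\beta(v)+54/\beta,\qquad\qquad(b)\quad\Phi_\beta'(v)\le\eps_d .
\]
\end{Proposition}

\begin{Corollary}\label{cor:relax}
For every $t\in[\frac12,1)$, $\ \liminf_{d\to\infty}\inf_\Gamma\Phi_\infty(0)\ge\log t-1$, the infimum being over admissible sets.
\end{Corollary}

\begin{pf}
Suppose that $\Phi_\infty(0)\le\log t-1-\eps$ along a sequence of dimensions, with $\eps\in(0,1)$. Take $\beta=224/\eps$, $v_0=\eps/2$ and $v_1>v_0$ with $\log\varrho(v_1)\le\eps/4$. By~\eqref{eq:min}, $f_\infty$ is concave in the weights, so Jensen's inequality gives $\Phi_\infty(v_0)\le\Phi_\infty(0)+v_0/2$. Hence $\Phi_\beta(v_0)\le\Phi_\infty(0)+v_0/2+2/\beta\le-1$. By Proposition~\ref{prop:B}$(b)$, for large $d$ the function $\Phi_\beta$ remains negative on $[v_0,v_1]$ and $\Phi_\beta(v_1)\le\Phi_\beta(v_0)+o(1)$. Therefore
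\[
\log t-1-\tfrac\eps4\le\Phi_\infty(v_1)\le\Phi_\infty(0)+\tfrac{v_0}2+\tfrac{56}\beta+o(1)\le\log t-1-\tfrac\eps2+o(1),
\]
which is a contradiction.
\end{pf}

\begin{pf}[Proof of the lower bound in Theorem~\ref{thm:main}]
Since $\Theta_{d,r}\ge\Theta_{d,1}$, we may take $r=1$. Suppose that $\Theta_{d,1}<e^cd$ for infinitely many $d$, with $c<-1$. For such a $d$, take a large cube with side $b$ and a nearly optimal dual quantizer of its uniform distribution with $(1-1/d)\rho_db^d$ points. Its $L^1$ error is at most $d+c+o(1)$. By Rogers' theorem~\cite{Ro}, for large $d$ the space can be covered by equal balls with density less than $d^2/2$. So, if $b$ is large enough, we can add at most $\rho_db^d/d$ points in such a way that the balls with radius $d^{1+2/d}$ centred at them cover the cube. Periodization gives an admissible $\Gamma$. We take $v=0$, and then $f_\infty\le\max Q_\infty\le3\log d$.

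Let $\lambda$ be the splitting of $x$ given by the quantizer and $h_p=|x-p|-d$. Then $s_p(x)=h_p+h_p^2/(2d)$, $\sum\lambda_pu_p(x)=0$ and $\E\sum\lambda_ph_p\le c+o(1)$. Put $Z=(\min_ph_p)_-$, which satisfies $\P(Z>h)\le de^{-h}$, and $T=\sum\lambda_p(h_p)_+$.

If $T\le d^{1/12}$, condition $\lambda$ on $\{h_p\le d^{2/3}\}$ and call the result $\lambda'$. The discarded points satisfy $\sum\lambda_p\le\sum\lambda_p|u_p(x)|\le2d^{-2/3}T\le2d^{-7/12}$. Hence the penalty of $\lambda'$ in~\eqref{eq:min} is $O(d^{-1/6})$. Moreover $\sum\lambda'_ph_p\le\sum\lambda_ph_p$ and $\sum\lambda_p'h_p^2\le2d^{3/4}+Z^2$. So
\[
f_\infty(x)\le\sum\lambda_ph_p+O(d^{-1/6})+Z^2/(2d).
\]
If $T>d^{1/12}$, then $\sum\lambda_ph_p\ge d^{1/12}-Z$, so that
\[
f_\infty(x)\le\sum\lambda_ph_p+(Z+3\log d-d^{1/12})_+ .
\]
Taking expectations gives $\Phi_\infty(0)\le c+o(1)$. This contradicts Corollary~\ref{cor:relax} for $t$ close to $1$.
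\end{pf}

\section{An exact formula for randomly weighted grids}\label{sec:exact}

In this section $v>0$, $\beta=\infty$ and $t\in(0,1)$. Instead of translating $\Gamma$ we take $x$ uniform on a period cube, and $\langle\cdot\rangle$ denotes the mean of a periodic function. With $\omega\sim{\cal N}(v/2,v)$, let
\[
\Lambda(h)=-\log\P(\omega>h),\qquad G(y,\theta)=\sum_p\Lambda\big(\theta-s^0_p(y)\big).
\]
For each $y$, $G(y,\cdot)$ is an increasing diffeomorphism from $\R$ onto $(0,\infty)$. Denote its inverse by $m\mapsto\theta_m(y)$, and note that $\sup_y|\theta_m(y)|=O(1+m+|\log m|)$. Set
\begin{equation}\label{eq:phi}
\phi_m(y)=\frac1m\int_0^m\theta_{m'}(y)\,dm'=\max_\theta\Big\{\theta-\frac1m\int_{-\infty}^\theta G(y,\theta')\,d\theta'\Big\}.
\end{equation}
Thus $\theta_m=\phi_m+m\dot\phi_m$, where the dot stands for $\partial_m$. We have $m\nabla\phi_m=\sum_p\Lambda(\theta_m-s_p^0)u_p$. Differentiating once more gives
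\begin{equation}\label{eq:W}
W_m:=I-d\,D^2\phi_m=\frac{\partial_\theta G}{md}\,\Sigma\ \succeq0,
\end{equation}
where $\Sigma$ is the covariance matrix of $p$ under the probabilities $\Lambda'(\theta_m-s^0_p)/\partial_\theta G$. Let $\sigma_k$ be the $k$-th elementary symmetric function of the eigenvalues, and define for $0\le k,n\le d$
\[
\nu_{k,m}=\binom dk^{-1}\sigma_k(W_m),\qquad A_k(m)=\langle\phi_m\nu_{k,m}\rangle,\qquad S_n=A_0+\dots+A_n .
\]

\begin{Lemma}\label{lem:MA}
One has $\langle\nu_{k,m}\rangle=1$, $A_0\le A_1\le\dots\le A_d$ and $\dot S_n=(n+1)\langle\dot\phi_m\nu_{n,m}\rangle$.
\end{Lemma}

\begin{pf}
The density $\nu_{k,m}$ is the mixed discriminant $\mathsf D(W_m[k],I[d-k])$. For $k<d$ set ${\cal L}_k\psi=-d\,\mathsf D(D^2\psi,W_m[k],I[d-k-1])$. The coefficient matrix of $-{\cal L}_k$ is a positive multiple of the $k$-th Newton tensor of $W_m$. It is positive semidefinite by~\eqref{eq:W}, and divergence free because $W_m$ is a Hessian (see~\cite{Re}). Hence ${\cal L}_k$ is symmetric and non-negative on periodic functions, and $\langle{\cal L}_k\psi\rangle=0$. By multilinearity,
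\[
\nu_{k+1,m}-\nu_{k,m}={\cal L}_k\phi_m,\qquad\dot\nu_{k+1,m}=(k+1){\cal L}_k\dot\phi_m .
\]
The first identity gives the first two claims. With $I_k=\langle\dot\phi_m\nu_{k,m}\rangle$, the two identities give $\dot A_k=I_k+k(I_k-I_{k-1})$, and the sum over $k$ telescopes.
\end{pf}

Almost surely, no affinely dependent set of points has equal levels at some $y$, since this imposes a nontrivial affine relation on the weights. So the optimal $\lambda$ is unique and its support is affinely independent. Let $K+1$ be the size of the support, $\theta=Q_\infty(y)$ and $m=G(y,\theta)$. Write $\gamma_{k+1}(m)=m^ke^{-m}/k!$.

\begin{Lemma}\label{lem:law}
The variable $K$ is binomial with parameters $d$ and $t$. Given $K=k$, the vector $\lambda$ is uniform on a $k$-dimensional simplex, $m$ has density $\gamma_{k+1}$, and given $m$ as well, $y$ has density $\nu_{k,m}$ with respect to the uniform distribution modulo the periods.
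\end{Lemma}

\begin{pf}
Fix affinely independent points $p_0,\dots,p_k$, and let $\Delta$ be the Gram determinant of the vectors $p_i-p_0$. These points form the support if and only if, for some $(y,\theta,\lambda)$ with all $\lambda_i>0$,
\[
x=(1-t)y+t\sum_i\lambda_ip_i,\qquad\omega_{p_i}=\theta-s^0_{p_i}(y),\qquad\omega_p\ge\theta-s_p^0(y)\mbox{ for the other }p .
\]
The map $(y,\theta,\lambda_1,\dots,\lambda_k)\mapsto(x,\omega_{p_0},\dots,\omega_{p_k})$ is injective with Jacobian $(1-t)^{d-k}(t/d)^k\Delta$. To see this, subtract $\omega_{p_0}$ from the other weights, which makes them affine in $y$, and take a Schur complement. The density of the prescribed weights, times the probability of the inequalities, is $e^{-G(y,\theta)}\prod_i\Lambda'(\theta-s^0_{p_i}(y))$. By the Cauchy--Binet formula and~\eqref{eq:W}, the sum over all sets of $k+1$ points is
\[
\sum d^{-k}\Delta\prod_i\Lambda'\big(\theta-s^0_{p_i}(y)\big)=d^{-k}(\partial_\theta G)^{k+1}\sigma_k(\Sigma)=m^k\,\sigma_k(W_m)\,\partial_\theta G .
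\]
Use $m$ instead of $\theta$ as a variable, and use periodicity to restrict $y$ rather than $x$ to a period cube. The simplex has volume $1/k!$, so the resulting density of $(K,m,y)$ is $\binom dkt^k(1-t)^{d-k}\gamma_{k+1}(m)\nu_{k,m}(y)$. The density does not depend on $\lambda$.
\end{pf}

\begin{Theorem}[Error of a weighted grid]\label{thm:exact}
With $K$ binomial with parameters $d$ and $t$,
\[
\Phi_\infty(v)=\E\int_0^\infty\frac{S_K(m)}{K+1}\,\gamma_{K+2}(m)\,dm .
\]
\end{Theorem}

\begin{pf}
By~\eqref{eq:max}, $t\mapsto tf_\infty(x)$ is convex, tends to $0$ at $0$, and has derivative $\theta$. Let $E_k=\int\gamma_{k+1}(m)\langle\theta_m\nu_{k,m}\rangle dm$. Lemma~\ref{lem:law} gives
\[
t\,\Phi_\infty(v)=\sum_kE_k\int_0^t\binom dk z^k(1-z)^{d-k}dz=t\sum_kE_k\,\E\frac{\one_{\{K\ge k\}}}{K+1}.
\]
We have $m\gamma_{k+1}=(k+1)\gamma_{k+2}$ and $\dot\gamma_{k+2}=\gamma_{k+1}-\gamma_{k+2}$. So Lemma~\ref{lem:MA} and an integration by parts yield, with $S_{-1}=0$,
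\[
E_k=\int\gamma_{k+1}A_k+\int\gamma_{k+2}\dot S_k=\int\gamma_{k+2}S_k-\int\gamma_{k+1}S_{k-1}.
\]
It remains to sum over $k\le K$.
\end{pf}

\begin{pf}[Proof of Proposition~\ref{prop:A}]
Let $\varrho(v)=\int e^{-h}\Lambda'(h)dh$. A change of variable gives $\varrho(v)=\E[1/\overline{\mathsf N}(Z-\sqrt v)]$, where $Z$ is standard normal and $\overline{\mathsf N}$ is its tail function. This is finite and decreases to $1$. The counting bound for $s^0_p$ gives $\langle G(\cdot,\theta)\rangle\le d\varrho(v)e^\theta$. Choosing the constant $\theta=\log(m/(d\varrho(v)))$ in~\eqref{eq:phi}, we get
\[
\frac{S_K(m)}{K+1}\ge A_0(m)\ge\log\frac m{d\varrho(v)}-1 .
\]
Let $\Psi$ be the digamma function. Then $\int\gamma_{K+2}(m)\log m\,dm=\Psi(K+2)\ge\log(K+1)$, and $\E\log(K+1)\ge-\log\E\frac1{K+1}\ge\log(td)$. This proves the first inequality. For the second one, use the optimal $\lambda$ of $f_\infty$ as a competitor for $f_\beta$. By Lemma~\ref{lem:law},
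\[
\E\sum_p\lambda_p\log(d\lambda_p)=\log d+\Psi(2)-\E\,\Psi(K+2)\le\Psi(2)-\log t\le2 .
\]
\end{pf}

\section{Random weights do not increase the error}\label{sec:noise}

This section proves Proposition~\ref{prop:B}. We fix $t,\beta,v_1$ and argue along an arbitrary sequence of dimensions $d\to\infty$, admissible sets and variances $v\le v_1$ such that $\Phi_\beta(v)\le0$. The constants $c,C>0$ depend only on $t,\beta,v_1$. The symbol $o(1)$ refers to $d\to\infty$, all other parameters being fixed. A statement holds {\em for large $L$} if, for every sufficiently large $L$, it holds for all $d$ beyond some value which depends on $L$.

\subsection{Differential identities and a priori bounds}

Let $(y,\lambda)$ be the optimal pair at $x$ and $\bar p=\sum\lambda_pp$. We use the following functions of $x$:
\[
\ell_p=d\lambda_p,\qquad a_p=t\beta\ell_p,\qquad w=\frac{y-\bar p}d,\qquad g=y-x=td\,w,
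\]
\[
\tu_p=\frac{\bar p-p}d=u_p(x)-(1-t)w,\qquad M=(1-t)I+\sum_pa_p\tu_p\tu_p^{\,T}.
\]
Differentiating~\eqref{eq:kkt} gives
\begin{equation}\label{eq:diff}
Dg=M^{-1}-I,\qquad\nabla\lambda_p=-\beta\lambda_pM^{-1}\tu_p,\qquad\partial_{\omega_p}y=-a_pM^{-1}\tu_p .
\end{equation}
In particular $\sum_p(z\cdot\nabla\sqrt{\ell_p})^2\le\frac\beta{4t}z^TM^{-1}z$, so that
\begin{equation}\label{eq:lip}
|g(x)-g(x')|^2+\sum_p\Big(\sqrt{\ell_p(x)}-\sqrt{\ell_p(x')}\Big)^2\le C|x-x'|^2 .
\end{equation}

Given $x$ and all other variables, draw a {\em tagged point} $P$ with distribution $\lambda(x)$. Put
\[
u=u_P(x),\qquad\hat q=\tu_P^{\,T}M^{-1}\tu_P,\qquad\chi=\frac1{1+a_P},
\]
and note that $a_P\hat q\le1$. Functions without an argument are evaluated at $x$. We shall often let $x$ be random and independent of $\Xi$. By stationarity, the configuration and the tagged point, seen from $x$, then have their usual distribution and are independent of the variables which define $x$.

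\begin{Lemma}\label{lem:apriori}
For large $d$, $\E(\log\ell_P)_-\le54$ and
\[
\E|s_P|+\E|\log\ell_P|+\E|\omega_P|+d\,\E|w|^2+d\,\E\big||u|^2-1\big|\le C .
\]
\end{Lemma}

\begin{pf}
For each $p$, the divergence of $x\mapsto\lambda_p\log(1+\ell_p)(x-p)$ integrates to zero. By stationarity and~\eqref{eq:diff}, this reads
\[
\E\log(1+\ell_P)=\beta\,\E\Big[k(\ell_P)\,\tu_P^{\,T}M^{-1}\big(\tu_P+(1-t)w\big)\Big],\qquad k(\ell)=\log(1+\ell)+\frac\ell{1+\ell}.
\]
Now $k(\ell)\le2\min(\ell,\sqrt\ell)$ and $\beta\hat q\le1/(t\ell_P)$. The Cauchy--Schwarz inequality for $M^{-1}$ then gives $\E\log(1+\ell_P)\le4+2\sqrt{2\beta}\,\E|w|$. Young's inequality $\ell z\le\ell\log\ell+e^z$ implies
\[
\ell s_-\le2\ell\log(1+\ell)+2e^{-s/2}\one_{\{s<0\}},\qquad\ell(\log\ell)_-\le2\ell s_++e^{-2s_+}.
\]
We sum over $p$ and use~\eqref{eq:count}:
\[
\E(s_P)_-\le12+4\sqrt{2\beta}\,\E|w|,\qquad\E(\log\ell_P)_-\le2\,\E(s_P)_++2 .
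\]
By~\eqref{eq:min}, $\E s_P+\frac1\beta\E\log\ell_P+\frac{t(1-t)d}2\E|w|^2=\Phi_\beta(v)\le0$. Moreover $\beta\ge4$, and $4\sqrt{2\beta}|w|\le\frac12+\frac{t(1-t)d}4|w|^2$ for large $d$. Therefore
\[
\tfrac12\E(s_P)_++\tfrac{t(1-t)d}4\,\E|w|^2\le13 .
\]
This gives the bounds on $s_P$, $\ell_P$ and $w$. The bound on $\omega_P$ follows from~\eqref{eq:count} and $\ell|\omega|\le\ell(\log\ell+2s_+)+e^{|\omega|-2s_+}$. The bound on $u$ follows from~\eqref{eq:taylor}.
\end{pf}

Since $f_\infty\le f_\beta-\frac1\beta\sum\lambda_p\log\ell_p$, Proposition~\ref{prop:B}$(a)$ is proved. Note also that $\E|g|^2\le Cd$, and that $\E[(|u|^2+|\tu_P|^2)\one_A]\le C\,\P(A)+C/d$ for every event $A$.

\begin{Lemma}\label{lem:deriv}
One has $2\Phi'_\beta(v)=\beta\,\E\big[(1+a_P)\hat q-1\big]+o(1)$.
\end{Lemma}

\begin{pf}
We have $\partial_{\omega_p}f_\beta=\lambda_p$ and, by~\eqref{eq:diff},
\[
\partial^2_{\omega_p}f_\beta=-\beta\lambda_p\big(1-\lambda_p-a_p\tu_p^{\,T}M^{-1}\tu_p\big)\in[-\beta\lambda_p,0].
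\]
Apply the heat equation to finitely many weights, and pass to the limit by dominated convergence. This gives
\[
2\Phi_\beta'(v)=\E\sum_p(\partial_{\omega_p}+\partial^2_{\omega_p})f_\beta=1-\beta+\beta\,\E\lambda_P+\beta\,\E[a_P\hat q].
\]
Here $\E\lambda_P=o(1)$, because $\lambda_P\le1$ and $\ell_P$ is tight. As $g$ is stationary, $\E\,{\rm div}\,g=0$, that is $\E\tr M^{-1}=d$. The identity $d=(1-t)\tr M^{-1}+\sum_pa_p\tu_p^{\,T}M^{-1}\tu_p$ then gives $\beta\,\E\hat q=1$.
\end{pf}

Our goal is thus to prove that $\E[(1+a_P)\hat q]\le1+o(1)$.

\subsection{The direction of the tagged point is spread out}

Below, $\xi,\xi',\xi_1,\xi_2$ are independent standard Gaussian vectors and $\Pi_V$ is the orthogonal projection onto $V$. The next two lemmas say that $u$ cannot be guessed from a blurred version of $x$.

\begin{Lemma}\label{lem:rank}
Let $\eps,\delta>0$. There exist $L_0,\eta>0$ such that the following holds for large $d$. Let $x=x_1+\sqrt L\,\xi$, with $L\ge L_0$ and $x_1$ independent of $\Xi$. Let $V$ be a random subspace with $\E\dim V\le\eta d$, and assume that $\xi$ is independent of $(\Xi,x_1,V)$. Then $\P(|\Pi_Vu|\ge\eps)\le\delta$.
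\end{Lemma}

\begin{pf}
By absorbing part of the Gaussian vector in $x_1$ we may assume that $L=L_0$. Resample the $V$-component of $\xi$, that is, set $x'=x+\sqrt{L_0}\,\Pi_V(\xi'-\xi)$. Then $(\Xi,x')$ has the same distribution as $(\Xi,x)$, and $\E|x'-x|^2\le2L_0\eta d$. By~\eqref{eq:lip}, the total variation distance between $\lambda(x)$ and $\lambda(x')$ is at most $C|x'-x|/\sqrt d$. Hence, by Lemma~\ref{lem:apriori},
\[
\P\big(|s_P(x')|>h\big)\le C/h+C\sqrt{L_0\eta}.
\]
On the other hand, by~\eqref{eq:taylor},
\[
s_P(x')=\big(s_P(x)-\sqrt{L_0}\,\xi\cdot\Pi_Vu\big)+\sqrt{L_0}\,\xi'\cdot\Pi_Vu+|x'-x|^2/(2d).
\]
Given $(\Xi,x_1,V,\xi,P)$, the first term is known and the second is Gaussian with variance $L_0|\Pi_Vu|^2$. The third exceeds $1$ with probability at most $L_0\eta$. Therefore
\[
\P(|\Pi_Vu|\ge\eps)\le\frac Ch+C\sqrt{L_0\eta}+L_0\eta+\frac{h+1}{\eps\sqrt{L_0}}.
\]
Choose $h$, then $L_0$, then $\eta$.
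\end{pf}

An {\em $H$-family} is a family of at most $Hd$ vectors $b_i$ such that $\sum_i(b_i\cdot z)^2\le H|z|^2$ for all $z\in\R^d$.

\begin{Lemma}\label{lem:deloc}
Let $H,\eps,\delta>0$. The following holds for large $L$. If $x=\sqrt L\,\xi$ and $(b_i)$ is a random $H$-family, with $\xi$ independent of $(\Xi,(b_i))$, then $\P(\max_i|b_i\cdot u|\ge\eps)\le\delta$.
\end{Lemma}

\begin{pf}
Doubling $H$, we may assume that the family is symmetric and drop the absolute value. Take $L_0,\eta$ from Lemma~\ref{lem:rank} for $\eps/\sqrt H$ and $\delta/2$. Write $x=x_1+\sqrt{L_0}\,\xi_2$ with $x_1=\sqrt{L-L_0}\,\xi_1$, and set
\[
{\cal C}_i=\{p:\ |u_p(0)|\le2,\ b_i\cdot u_p(0)\ge\eps/2\},\qquad m_i=\min_{p\in{\cal C}_i}s_p(x_1)\in(-\infty,\infty].
\]
By~\eqref{eq:taylor}, when ${\cal C}_i\ne\emptyset$, the function $\xi_1\mapsto m_i-|x_1|^2/(2d)$ increases in the direction of $b_i$ at rate at least $\eps\sqrt{L-L_0}/(2\sqrt H)$. Moreover $|x_1|^2/d\to L-L_0$ in probability. So, given $\Xi$ and the family, the probability that $|m_i|\le h$ is at most $C\sqrt H(h+1)/(\eps\sqrt{L-L_0})+o(1)$.

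Each point belongs to at most $16H/\eps^2$ sets ${\cal C}_i$. By~\eqref{eq:count}, the expected number of indices with $m_i<-h$ is therefore at most $16H\eps^{-2}de^{-h}$. Consequently, if $h$ and then $L$ are large, the space $V={\rm span}\{b_i:m_i\le h\}$ satisfies $\E\dim V\le\eta d$. Since $\xi_2$ is independent of $(\Xi,x_1,V)$, Lemma~\ref{lem:rank} gives $\P(|\Pi_Vu|\ge\eps/\sqrt H)\le\delta/2$.

The variable $s_P(x_1)=s_P(x)-\sqrt{L_0}\,\xi_2\cdot u+L_0|\xi_2|^2/(2d)$ is tight, uniformly in $L$. So $h$ may be chosen with $\P(s_P(x_1)>h)\le\delta/4$. Outside this event and an event of probability $o(1)$, the inequality $b_i\cdot u\ge\eps$ implies $P\in{\cal C}_i$, hence $b_i\in V$, hence $|\Pi_Vu|\ge\eps/\sqrt H$.
\end{pf}

\subsection{Moving away from the tagged point}

Set $x_\tau=x+\tau u$. We first show that, for large $\tau$, the point $x_\tau$ may be compared with an independent copy of $x$.

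\begin{Lemma}[Decoupling]\label{lem:dec}
Let $\delta>0$. There is a constant $C_\delta$ such that the following holds for every $L\ge1$ and large $d$. Let $x=\sqrt L\,\xi$, $x'=\sqrt L\,\xi'$, and let $\tau$ be independent and uniform on $[L,L+\sqrt L]$. Then, for every measurable set $A$,
\[
\P\big((\Xi,P,x_\tau)\in A\big)\le\delta+C_\delta\,\P\big((\Xi,P,x')\in A\big).
\]
\end{Lemma}

\begin{pf}
Let ${\cal G}$ be the event on which $\ell_P$, $|s_P(x)|$, $|\omega_P|$ and $|u\cdot x|/\sqrt L$ are at most $h$, and $\big||x|^2/d-L\big|\le1$. Since $\xi$ is independent of $u$, Lemma~\ref{lem:apriori} provides $h\ge1$, independent of $L$, with $\P({\cal G}^c)\le\delta/2$. On ${\cal G}$, by~\eqref{eq:taylor}, $|u|^2=1+o(1)$ and
\[
|s_P(0)-L/2+u\cdot x|\le h+1,\qquad|s_P(0)-L/2|\le3h\sqrt L,\qquad s_P(x_\tau)=s_P(x)+\tau+o(1).
\]
Let $n_L$ be the density of $x$. The point $x_\tau$ is the image of $x$ by a dilation with centre $P$ and ratio $1+\tau/d$. So, given $\Xi$ and $\tau$, the density of $(P,x_\tau)$ at $(p,z)$, restricted to ${\cal G}$, is $\lambda_p(x)n_L(x)(1+\tau/d)^{-d}\one_{\cal G}$, where $x$ is the preimage of $z$. On ${\cal G}$ we have $\lambda_p(x)\le h/d$ and, since $0\le\tau-L\le\sqrt L$,
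\[
\log\frac{n_L(x)(1+\tau/d)^{-d}}{n_L(z)}=\frac\tau L\,u\cdot x+\frac{\tau^2}{2L}-\tau+o(1)=u\cdot x-\frac L2+O(h)=-s_p(0)+O(h).
\]
For given $(p,z)$, the event ${\cal G}$ forces $|\tau-s_p(z)|\le h+1$, which has probability at most $(2h+2)/\sqrt L$. After averaging over $\tau$, the density is therefore at most $C_h\pi_pn_L(z)$, where
\[
\pi_p=\frac{e^{-s_p(0)}}{d\sqrt L}\,\one_{\{|s_p(0)-L/2|\le3h\sqrt L\}}.
\]
By~\eqref{eq:count}, $\E\sum_p\pi_p\le6h+1$. Let $\bar\lambda_p=\P(P=p\,|\,\Xi)$ and $\eta'=\delta/(12h+2)$. Then $\P(\bar\lambda_P<\eta'\pi_P)\le\delta/2$. For the other points $p$, the density is at most $(C_h/\eta')\bar\lambda_pn_L(z)$, and $\bar\lambda_pn_L(z)$ is the density of $(P,x')$ given $\Xi$.
\end{pf}

A random field is {\em covariant} if its value at $z$ is a fixed measurable function of the configuration seen from $z$. Write $q(z)=u^TM(z)^{-1}u$, where $u=u_P(x)$ does not vary with $z$.

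\begin{Proposition}\label{prop:far}
Let $\eps,\delta>0$ and let $\tau$ be independent and uniform on $[0,L]$.

\smallskip\noindent$(a)$ There is $\eta>0$ such that, for large $L$, every covariant field of subspaces with $\E\dim V(0)\le\eta d$ satisfies $\P(|\Pi_{V(x_\tau)}u|\ge\eps)\le\delta$.

\smallskip\noindent$(b)$ Let $H>0$. For large $L$, every covariant $H$-family satisfies $\P(\max_i|b_i(x_\tau)\cdot u|\ge\eps)\le\delta$.

\smallskip\noindent$(c)$ For large $L$, $\big|\E[\chi\,(q(x_\tau)-1)]\big|\le\delta$.
\end{Proposition}

\begin{pf}
The statements involve only the configuration seen from $x$, so we may take $x=\sqrt L\,\xi$.

$(a)$, $(b)$ Assume first that $\tau$ is uniform on $[L,L+\sqrt L]$. Both $u_P(x_\tau)-u$ and $u_P(x')-u$ tend to $0$ in probability. So Lemma~\ref{lem:dec} reduces the claims to the same claims for $V(x')$ and $b_i(x')$, with smaller $\eps$ and $\delta$. These follow from Lemmas~\ref{lem:rank} and~\ref{lem:deloc}. Finally, $[0,L]$ is, up to a set of length $2\sqrt L$, a finite union of consecutive intervals $[L',L'+\sqrt{L'}]$ with $L'\ge\sqrt L$.

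$(c)$ In this part, limits are taken as $d\to\infty$ and then $L\to\infty$. Let $\bar q=\frac1L\int_0^Lq(x_s)ds$ and $\bar g=\E[g(x)\,|\,\Xi]$. Define
\[
Y_p=\tfrac1L\big(\bar g-g(x)\big)\cdot u_p(0),\qquad{\cal S}=\{p:\ s_p(0)\le L,\ |u_p(0)|\le2\}.
\]
Then $\P(P\in{\cal S})\to1$ and $\E\,{\rm card}\,{\cal S}\le de^L$. Let $\tau'$ be uniform on $[L,L+\sqrt L]$. By~\eqref{eq:diff},
\[
\big(g(x_{\tau'})-g(x)\big)\cdot u=\int_0^{\tau'}\big(q(x_s)-|u|^2\big)ds .
\]
By~\eqref{eq:lip}, replacing $u$ by $u_P(0)=u-x/d$ on the left-hand side makes an error which is $o(1)$ in probability. Given $(\Xi,P)$, with $P\in{\cal S}$, the variable $(g(x')-\bar g)\cdot u_P(0)$ is centred with variance at most $CL$, by~\eqref{eq:lip} and the Gaussian Poincar\'e inequality. By Lemma~\ref{lem:dec}, $(g(x_{\tau'})-\bar g)\cdot u_P(0)/L$ therefore tends to $0$ in probability. Since $0\le q\le C|u|^2$, we conclude that
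\begin{equation}\label{eq:qY}
\bar q-1-Y_P\longrightarrow0\quad\mbox{in probability.}
\end{equation}

Next we bound the mean of $\chi Y_P$. Let $U(x)=\sum_{p\in{\cal S}}\frac{\lambda_p}{1+a_p}u_p(0)$. Its differential is
\[
DU=\frac2d\sum_{p\in{\cal S}}\frac{\sqrt{\ell_p}}{(1+a_p)^2}\,u_p(0)\otimes\nabla\sqrt{\ell_p}.
\]
The matrix with rows $\nabla\sqrt{\ell_p}$ has operator norm at most $C$, and $\sum\ell_p=d$. So the squared Hilbert--Schmidt norm of $DU$ is at most $C/d$. The Poincar\'e inequality and $\E|g|^2\le Cd$ give
\[
\big|\E[\chi Y_P\one_{\{P\in{\cal S}\}}]\big|=\tfrac1L\big|\E\big[g(x)\cdot(U-\E[U|\Xi])\big]\big|\le\tfrac1L\sqrt{Cd\cdot CL/d}\longrightarrow0 .
\]
Finally, $\lambda_p/(1+a_p)\le C/d$, and for $p\in{\cal S}$, $Y_p$ is a centred function of $\xi$ with Lipschitz constant $C/\sqrt L$. By Gaussian concentration,
\[
\E\big[\chi|Y_P|\one_{\{P\in{\cal S},\,|Y_P|>K_0\}}\big]\le Ce^{L-cK_0^2L},
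\]
which tends to $0$ for a large constant $K_0$. As $\bar q$ is uniformly integrable, \eqref{eq:qY} now gives $\E[\chi(\bar q-1)]\to0$.
\end{pf}

The next lemma says that no new point comes close when $x$ moves away from $P$.

\begin{Lemma}\label{lem:nonew}
Let $H,R\ge1$. With probability $1-o(1)$, every point $p$ such that $|\omega_p|\le H$ and $\min_{s\in[0,R]}s_p(x_s)\le H$ satisfies $s_p(x)\le H+1$.
\end{Lemma}

\begin{pf}
We may assume that $|u|\le2$. If $p$ violates the claim, then~\eqref{eq:taylor} shows that $u_p(x)\cdot u\le-1/R$. Hence, for fixed $L$ and all $\tau\in[R,L]$,
\[
s_p(x_\tau)\le H-(\tau-R)/R+o(1),\qquad u_p(x_\tau)\cdot u\le-1/(2R),\qquad|u_p(x_\tau)|\le2 .
\]
Let $V(z)={\rm span}\{u_p(z):s_p(z)\le-h\}$, so that $\E\dim V(z)\le de^{-h}$. If $\tau\ge R(H+h+2)$, then $u_p(x_\tau)\in V(x_\tau)$ and $|\Pi_{V(x_\tau)}u|\ge1/(4R)$. Given $\delta>0$, apply Proposition~\ref{prop:far}$(a)$ with $\eps=1/(4R)$, $e^{-h}\le\eta$ and $L\ge R(H+h+2)/\delta$. The probability of a violation is then at most $2\delta+o(1)$. It does not depend on $L$, and $\delta$ is arbitrary.
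\end{pf}

\subsection{Proof of Proposition~\ref{prop:B}$(b)$}

Fix $\delta\in(0,\frac12)$. By Lemma~\ref{lem:deriv}, it suffices to show that $\E[(1+a_P)\hat q]\le1+C\delta$ for large $d$. The quantity $\hat q$ is the least cost of writing $\tu_P$ as a combination of the $\tu_i$ plus a remainder. We take such representations at several distant points $x_\tau$, where their cost is known, and use their average at $x$.

\medskip\noindent{\em Step 1: discarding atypical points.} For $H>1$ let
\[
{\cal I}(z)=\{i\in\Gamma:\ H^{-1}\le\ell_i(z)\le H,\ s_i(z)\le H,\ |\omega_i|\le H\}.
\]
Let $\bar u(z)$ be the mean of the $\tu_i(z)$, $i\in{\cal I}(z)$, with weights $a_i(z)$, or $0$ if ${\cal I}(z)$ is empty. Define, all terms being evaluated at $z$,
\[
M_H=(1-t)I+\sum_{i\in{\cal I}}a_i(\tu_i-\bar u)(\tu_i-\bar u)^T,\qquad q_H(z)=u^TM_H(z)^{-1}u .
\]
The matrix $M-M_H$ is the sum of $\sum_{i\notin{\cal I}}a_i\tu_i\tu_i^{\,T}$ and of a positive semidefinite matrix of rank at most one. By Lemma~\ref{lem:apriori}, $\P(P\notin{\cal I}(x))\le C/\log H$. Hence
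\[
0\preceq M_H^{-1}-M^{-1}\preceq CI,\qquad\E\tr(M_H^{-1}-M^{-1})\le Cd/\log H+C .
\]
Let $V(z)$ be spanned by the eigenvectors of this difference with eigenvalues larger than $\delta$. We fix $H$ so large that $\P(\ell_P>H)\le\delta$ and that Proposition~\ref{prop:far}$(a)$ applies to $V$ with $\eps=\delta$. Then $\E[q_H(x_\tau)-q(x_\tau)]\le C\delta$. With Proposition~\ref{prop:far}$(c)$ we obtain, for large $L$ and $\tau$ uniform on $[0,L]$,
\begin{equation}\label{eq:qH}
\E\big[\chi\,(q_H(x_\tau)-1)\big]\le C\delta .
\end{equation}

\noindent{\em Step 2: making all nearby points available.} For $\mu>0$ let
\[
{\cal B}=\{i:\ s_i(x)\le H+1,\ |\omega_i|\le H\},\qquad B=\mu\sum_{i\in{\cal B}}\tu_i\tu_i^{\,T},\qquad\check q=\tu_P^{\,T}(M+B)^{-1}\tu_P\le\hat q .
\]
Since $\sum_p\lambda_p\tu_p\tu_p^{\,T}\preceq M/(t\beta d)$, we have
\[
\E(\hat q-\check q)\le\frac1{t\beta d}\,\E\tr\big(B(M+B)^{-1}\big)\le C\mu e^H+C\,\P(|w|>1).
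\]
For the last inequality, bound the trace by $d$ if $|w|>1$. Otherwise bound it by $C\mu\,{\rm card}\,{\cal B}$ and use~\eqref{eq:count}. On $\{\ell_P>H\}$ we have $(1+a_P)\hat q\le2$. So we can fix $\mu>0$, depending on $H$ and $\delta$, such that for large $d$
\begin{equation}\label{eq:check}
\E[(1+a_P)\hat q]\le\E[(1+a_P)\check q]+C\delta .
\end{equation}
Let $\alpha',\alpha''$ be finitely supported families of real numbers, with $\alpha''$ supported by ${\cal B}$. By the Cauchy--Schwarz inequality,
\[
\check q\le{\cal Q}(\alpha',\alpha''):=\frac1{1-t}\Big|\tu_P-\sum_i(\alpha_i'+\alpha_i'')\tu_i\Big|^2+\sum_i\frac{(\alpha_i')^2}{a_i}+\frac1\mu\sum_i(\alpha_i'')^2 .
\]
Suppose that $\alpha'_P=0$. Applying this inequality to $\big(\chi\alpha'+(1-\chi)\one_{\{P\}},\,\chi\alpha''\big)$ gives $\check q\le\chi^2({\cal Q}(\alpha',\alpha'')+a_P)$, that is
\begin{equation}\label{eq:var}
(1+a_P)\check q\le1+\chi\big({\cal Q}(\alpha',\alpha'')-1\big).
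\end{equation}

\noindent{\em Step 3: representations at distant points.} Let $L_1<\dots<L_n$, to be chosen. Let $\tau_j$ be uniform on $[0,L_j]$ and $z_j=x_{\tau_j}$. Put $\zeta_j=M_H(z_j)^{-1}u$ and
\[
\alpha_i^j=a_i(z_j)\big(\tu_i(z_j)-\bar u(z_j)\big)\cdot\zeta_j\quad\mbox{for }i\in{\cal I}(z_j),\qquad\alpha_i^j=0\quad\mbox{otherwise.}
\]
Then $\sum_i\alpha_i^j=0$, and $\tu_i(x)-\tu_i(z_j)$ does not depend on $i$. Therefore
\begin{equation}\label{eq:rep}
u-\sum_i\alpha_i^j\,\tu_i(x)=(1-t)\zeta_j,\qquad(1-t)|\zeta_j|^2+\sum_i\frac{(\alpha_i^j)^2}{a_i(z_j)}=q_H(z_j).
\end{equation}
Moreover $\alpha_i^j=b_i(z_j)\cdot u$, where the vectors $b_i=a_iM_H^{-1}(\tu_i-\bar u)$, $i\in{\cal I}$, form a covariant $CH$-family. Indeed ${\rm card}\,{\cal I}\le Hd$, because $\sum_i\ell_i=d$, and the quadratic bound follows from~\eqref{eq:rep} and $a_i\le t\beta H$.

Let ${\cal D}_j$ be the set of those $i\in{\cal I}(z_j)$ for which $a_i(x)<(1-\delta)a_i(z_j)$. On $\{|u|\le2\}$ we have $\sum_i(\alpha_i^j)^2\le CH$ and, by~\eqref{eq:lip}, ${\rm card}\,{\cal D}_j\le CH\delta^{-2}L_j^2$. Define
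\[
\alpha'=\frac1n\sum_j\alpha^j\one_{{\cal D}_j^c},\qquad\alpha''=\frac1n\sum_j\alpha^j\one_{{\cal D}_j}.
\]
The terms of the second sum are nearly orthogonal if the scales $L_j$ are well separated. Indeed, expanding the square and using the Cauchy--Schwarz inequality,
\[
\sum_i(\alpha_i'')^2\le\frac{CH}n+\frac{CH}\delta\max_{2\le k\le n}L_{k-1}\max_i|\alpha^k_i| .
\]
We fix $n$ so that the first term is at most $\mu\delta$. We then choose $L_1,\dots,L_n$ one after the other. Each $L_k$ is taken so large that~\eqref{eq:qH} holds and that, with probability at least $1-\delta/n$:
\begin{itemize}
\item $s_P(z_k)>H$, so that $\alpha_P^k=0$. This is possible because $s_P(z_k)\ge s_P(x)+\tau_k|u|^2$.
\item If $k\ge2$, $CH\delta^{-1}L_{k-1}\max_i|\alpha_i^k|\le\mu\delta$. This is possible by Proposition~\ref{prop:far}$(b)$.
\end{itemize}

\noindent{\em Step 4: conclusion.} All parameters are now fixed, and we let $d\to\infty$. By Lemma~\ref{lem:nonew} with $R=L_n$, all the sets ${\cal I}(z_j)$ are contained in ${\cal B}$ with probability $1-o(1)$. So, on an event of probability at least $1-2\delta$, the properties of Step~3 hold, $|u|\le2$, $|w|\le\delta$, $\alpha'_P=0$, and $\alpha''$ is supported by ${\cal B}$ with $\sum_i(\alpha''_i)^2\le2\mu\delta$. By~\eqref{eq:rep},
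\[
\tu_P-\sum_i(\alpha_i'+\alpha_i'')\tu_i=(1-t)\Big(\frac1n\sum_j\zeta_j-w\Big).
\]
On this event, convexity, the definition of ${\cal D}_j$ and~\eqref{eq:rep} give
\[
{\cal Q}(\alpha',\alpha'')\le\frac1{1-\delta}\cdot\frac1n\sum_jq_H(z_j)+C\delta\le\frac1n\sum_jq_H(z_j)+C\delta .
\]
Outside this event we use $(1+a_P)\check q\le1+C|\tu_P|^2$ and $q_H\le C|u|^2$. Inserting these bounds in~\eqref{eq:var} and using~\eqref{eq:qH}, we get $\E[(1+a_P)\check q]\le1+C\delta$ for large $d$. In view of~\eqref{eq:check}, the proof is complete.\hfill$\Box$

\section{Dual quantization on Poisson grids}\label{sec:poisson}

It remains to prove the upper bound in Theorem~\ref{thm:main}. For $r=2$ it is the bound $\del_d\le\ran_d$. We give the short computation, since it is needed for the other exponents.

Let $\Gamma$ be a Poisson process with intensity $\rho_d$. The Delaunay simplex which contains a given point $x$ has circumcentre $o$, circumradius $R$ and vertices $p_i=o+R\eta_i$, $0\le i\le d$. Let $\lambda$ be the barycentric coordinates of $x$. By Miles' formula (see~\cite[Theorem 10.4.4]{ScW}, weighted by the volume), $R$, $(\eta_i)$ and $\lambda$ are independent, $d(R/d)^d$ has density $\gamma_{d+1}$, and $\lambda$ is uniform. The unit vectors $\eta_i$ have a joint density proportional to the squared volume of their convex hull. They thus form a determinantal process with kernel $1+d\,\eta\cdot\eta'$ with respect to the uniform distribution on the sphere. Hence
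\[
\E\Big|\sum_i\eta_i\Big|^2=d+1-\iint\eta\cdot\eta'\,(1+d\,\eta\cdot\eta')^2\,d\eta\,d\eta'=d-1,\qquad\E\Big|\sum_i\lambda_i\eta_i\Big|^2=\frac{2d}{(d+1)(d+2)}.
\]
Let $P$ be a vertex drawn according to $\lambda$, and $Z=|x-P|^2/d^2-1$. We have $\sum\lambda_i|x-p_i|^2=R^2-|x-o|^2$ and $\E R^2=d^2+O(1)$, so that $\E Z=-2/d+O(d^{-2})$. Also $\P(Z<-2h/d)\le de^{-h}$, whence $\E|Z|=O(d^{-1}\log d)$.

Outside an event of probability $O(de^{-\sqrt d})$, $R\le d+\sqrt d$ and ${\rm dist}(x,\Gamma)\ge d-\sqrt d$. In that case $|x-o|^2\le4d^{3/2}$, so $|Z|=O(d^{-1/4})$. The moments of $R/d$ are bounded and $|x-P|\le2R$, so the exceptional event is negligible. A second order expansion yields
\[
\E|x-P|^r=d^r\big(1+\tfrac r2\E Z+O(d^{-5/4}\log d)\big)=d^r\big(1-\tfrac rd+o(\tfrac1d)\big).
\]

To quantize the cube $[0,n]^d$, use the points of $\Gamma\cup k\Z^d$ which lie in $[-\sqrt n,n+\sqrt n]^d$. Split $x$ on its Delaunay simplex in $\Gamma$ if this simplex lies in the enlarged cube, and on the vertices of its cell of $k\Z^d$ otherwise. As $n\to\infty$, the number of points divided by $n^d$ tends to $\rho_d+k^{-d}$ in probability, and the expected $r$-th power of the error tends to $\E|x-P|^r$. Markov's inequality provides realizations which nearly achieve both values. Letting $k\to\infty$, we obtain $(\Jd_{d,r})^r\le\rho_d^{r/d}\,\E|x-P|^r$, that is
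\[
\Theta_{d,r}\le\kappa_d\rho_dd^d\big(1-\tfrac rd+o(\tfrac1d)\big)^{d/r}=(e^{-1}+o(1))\,d .
\]
This completes the proof of Theorem~\ref{thm:main}.\hfill$\Box$

\small
\begin{thebibliography}{99}

\bibitem{CCM} {\sc Chazal, F., Cohen-Steiner, D. and M\'erigot, Q.} (2011). Geometric inference for probability measures. {\em Found. Comput. Math.}, {\bf 11}:733--751.

\bibitem{Ch} {\sc Chen, L.} (2005). New analysis of the sphere covering problems and optimal polytope approximation of convex bodies. {\em J. Approx. Theory}, {\bf 133}:134--145.

\bibitem{CFR} {\sc Coxeter, H.S.M., Few, L. and Rogers, C.A.} (1959). Covering space with equal spheres. {\em Mathematika}, {\bf 6}:147--157.

\bibitem{Ed} {\sc Edelsbrunner, H.} (1999). Deformable smooth surface design. {\em Discrete Comput. Geom.}, {\bf 21}:87--115.

\bibitem{GHK} {\sc Gorodzha, Y., Hoehner, S. and Kur, G.} (2026). Approximating the Euclidean ball by polytopes: surprising rates in high dimensions. arXiv:2610.34651.

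\bibitem{GL} {\sc Graf, S. and Luschgy, H.} (2000). {\em Foundations of Quantization for Probability Distributions}, LNM 1730, Springer.

\bibitem{Gr88} {\sc Gruber, P.M.} (1988). Volume approximation of convex bodies by inscribed polytopes. {\em Math. Ann.}, {\bf 281}:229--245.

\bibitem{Gr93} {\sc Gruber, P.M.} (1993). Asymptotic estimates for best and stepwise approximation of convex bodies II. {\em Forum Math.}, {\bf 5}:521--538.

\bibitem{GT} {\sc Guerra, F. and Toninelli, F.L.} (2002). The thermodynamic limit in mean field spin glass models. {\em Comm. Math. Phys.}, {\bf 230}:71--79.

\bibitem{Ho} {\sc Hoehner, S.} (2025). From circles to convex bodies: approximating curved shapes by polytopes. arXiv:2512.02379.

\bibitem{JP1} {\sc Jourdain, B. and Pag\`es, G.} (2020). Optimal dual quantizers of $1D$ $\log$-concave distributions: uniqueness and Lloyd like algorithm. arXiv:2010.10816.

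\bibitem{JP2} {\sc Jourdain, B. and Pag\`es, G.} (2022). Quantization and martingale couplings. {\em ALEA Lat. Am. J. Probab. Math. Stat.}, {\bf 19}:1--22.

\bibitem{MS} {\sc Mankiewicz, P. and Sch\"utt, C.} (2001). On the Delone triangulation numbers. {\em J. Approx. Theory}, {\bf 111}:139--142.

\bibitem{Mu} {\sc M\"uller, J.S.} (1990). Approximation of a ball by random polytopes. {\em J. Approx. Theory}, {\bf 63}:198--209.

\bibitem{PW1} {\sc Pag\`es, G. and Wilbertz, B.} (2012). Intrinsic stationarity for vector quantization: foundation of dual quantization. {\em SIAM J. Numer. Anal.}, {\bf 50}:747--780.

\bibitem{PW3} {\sc Pag\`es, G. and Wilbertz, B.} (2018). Sharp rate for the dual quantization problem. {\em S\'eminaire de Probabilit\'es}, LNM 2215, Springer. arXiv:1012.3441.

\bibitem{Re} {\sc Reilly, R.C.} (1973). On the Hessian of a function and the curvatures of its graph. {\em Michigan Math. J.}, {\bf 20}:373--383.

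\bibitem{Ro} {\sc Rogers, C.A.} (1957). A note on coverings. {\em Mathematika}, {\bf 4}:1--6.

\bibitem{ScW} {\sc Schneider, R. and Weil, W.} (2008). {\em Stochastic and Integral Geometry}, Springer.

\bibitem{SW} {\sc Sch\"utt, C. and Werner, E.} (2003). Polytopes with vertices chosen randomly from the boundary of a convex body. {\em Geometric Aspects of Functional Analysis}, LNM 1807, Springer, 241--422.

\bibitem{Ta} {\sc Talagrand, M.} (2011). {\em Mean Field Models for Spin Glasses, Volume I}, Springer.

\end{thebibliography}
\end{document}
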